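\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\inv}{^{-1}}
\newcommand{\df}[1]{\par\medskip\noindent\textbf{#1.}\enspace}
\newenvironment{stmt}[1]
  {\par\medskip\noindent\textbf{#1.}\enspace\slshape}{\par}

\title{Stallings' theorem on pregroups,\\ by flipping diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In \cite{S1}, and again in \cite{S2}, Stallings proved that an element of
the universal group of a pregroup determines its reduced word up to
interleaving. His proof, modelled on one of van der Waerden, lets the
pregroup act on classes of reduced words. It needs a series of lemmas on
interleavings and a long division into cases. The simplest proof known to
me is that of Diekert, Duncan and Myasnikov \cite{DDM1}; see also
\cite{DDM2,DW}. They replace the action by a rewriting system, and check
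its overlapping rules for strong confluence. This joins two reduced words
by a chain of interleavings, each affecting two letters. Stallings'
lemmas are still needed to merge the chain into a single interleaving.

Can one dispense with both the checking of overlaps and the lemmas on
interleavings? Here I do so, by treating first the words that represent
an element of the pregroup itself. A few flips of diagonals show that
such a word bounds a triangulated polygon. From then on all products can
be computed in a group, and one lemma on distances in its Cayley graph
yields the whole interleaving at once. The fifth axiom is used once in
each of these two steps. That interleavings preserve reducedness and can
be composed comes out as a corollary.

The tools are old. The study of partial multiplications through the
bracketings of a word goes back to Baer \cite{B}, and the statement of
Lemma (1) below belongs to that theory. Bracketings are drawn as
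triangulated polygons in, for instance, \cite{HLS}. Retriangulating
around a vertex is a familiar device for diagrams made of triangles, such
as Gilman \cite{G} uses for partial multiplications. The argument for
Lemma (2) is in the style of the triangle and quadrangle conditions of
metric graph theory \cite{C}. What I offer is the proof that results from
putting these together. It relies on no result of the works cited.

\section{Definitions and statement of the theorem}

\df{1.1. Definition}
A \emph{pregroup} is a set $P$ with an element $1$, a map
$x\mapsto x\inv$, and a product $xy\in P$ defined for certain pairs
$(x,y)$, subject to the following axioms. (An equation in $P$ always
includes the assertion that its products are defined.)
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(P1)] $1x=x1=x$.
\item[(P2)] $xx\inv=x\inv x=1$.
\item[(P3)] If $xy$ is defined, then $(xy)\inv=y\inv x\inv$.
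\item[(P4)] If $xy$, $yz$ and one of $x(yz)$, $(xy)z$ are defined, then
  $x(yz)=(xy)z$.
\item[(P5)] If $wx$, $xy$, $yz$ are defined, then at least one of
  $w(xy)$, $(xy)z$ is defined.
\end{itemize}

\df{1.2. Definition}
A \emph{word} of \emph{length} $n\ge1$ is a sequence
$X=(x_1,\dots,x_n)$ in $P$. Replacing two consecutive letters by their
product, when this is defined, gives a \emph{reduction} of $X$. A word
with no reduction is \emph{reduced}. A word $Y=(y_1,\dots,y_n)$ of the
same length is an \emph{interleaving} of $X$, written $X\approx Y$, if
there are $a_0,\dots,a_n\in P$ with $a_0=a_n=1$ and
\[
  y_i=(a_{i-1}\inv x_i)a_i=a_{i-1}\inv(x_ia_i)\qquad(1\le i\le n).
\]

\df{1.3. Definition}
Identify two words if one can pass between them by a chain of reductions
and inverse reductions. Under concatenation the classes form a semigroup
$U(P)$. Let $\iota(x)$ be the class of $(x)$. By (P1) and (P2), $U(P)$ is
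a group, with identity $\iota(1)$ and with
$\iota(x)\inv=\iota(x\inv)$. A map from $P$ to a group which preserves
the defined products takes the same value on a word and on its
reductions, so it factors through a unique homomorphism on $U(P)$. Thus
$U(P)$ is the \emph{universal group} of $P$. A word \emph{represents}
its class.

\medskip
We shall prove three statements. The last is Stallings' theorem.
\begin{itemize}\slshape
\item[(1)] A word represents $\iota(p)$ if and only if it can be read
  around a triangulated polygon, labelled in $P$, whose remaining side
  has the label $p$.
\item[(2)] Let $g$ and $k$ be neighbours of $h$ in the Cayley graph of
  $U(P)$. If $g$ is nearer to $1$ than $h$ is, and $k$ is no farther
  than $h$, then $g$ and $k$ are equal or neighbours.
\item[(3)] Every element of $U(P)$ is represented by a reduced word.
  Reduced words $X$, $Y$ represent the same element if and only if
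  $X\approx Y$.
\end{itemize}

\section{Lemma (1)}

\begin{stmt}{2.1}
If $xy=z$, then $x\inv z=y$ and $zy\inv=x$. Also $(x\inv)\inv=x$.
\end{stmt}
\begin{proof}
Use (P4) on the triples $(x\inv,x,y)$ and $(x,y,y\inv)$, with (P1) and
(P2). The first conclusion, applied to $x\inv x=1$, gives the last.
\end{proof}

\df{2.2. Definition}
Take a convex polygon with vertices $0,1,\dots,n$, cut into triangles by
non-crossing diagonals; for $n=1$ take a segment. Give each side or
diagonal $ab$ two labels in $P$, namely $e_{ab}$ and
$e_{ba}=e_{ab}\inv$, in such a way that
\[
  e_{ab}e_{bc}=e_{ac}\qquad\text{for every triangle }abc.
\]
We call this a \emph{diagram} for the word
$(e_{01},e_{12},\dots,e_{n-1,n})$, with \emph{value} $e_{0n}$. By 2.1,
the displayed equation survives exchanging $a$ with $b$, or $b$ with $c$.
So it is enough to check it for one ordering of each triangle.

\begin{stmt}{2.3}
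Let $vab$ and $vbc$ be two triangles of a diagram. If $e_{av}e_{vc}$ or
$e_{ab}e_{bc}$ is defined, then the diagonal $vb$ can be \emph{flipped},
that is, replaced by $ac$, to give a diagram for the same word with the
same value.
\end{stmt}
\begin{proof}
By (P4) for $(e_{av},e_{vb},e_{bc})$, both products are defined and they
are equal. Take this element as $e_{ac}$.
\end{proof}

\begin{stmt}{2.4}
If $X=(x_1,\dots,x_n)$ has a diagram with value $p$, then so does every
reduction of $X$.
\end{stmt}
\begin{proof}
Suppose that $x_vx_{v+1}$ is defined. Among the diagrams for $X$ with
value $p$, choose one in which the number $t$ of triangles at the vertex
$v$ is least.

If $t\ge3$, let $vab$, $vbc$, $vcd$ be three consecutive triangles at
$v$. In the sequence
\[
  e_{ab},\quad e_{bv},\quad e_{vc},\quad e_{cd}
\]
the products of consecutive terms are $e_{av}$, $e_{bc}$, $e_{vd}$. By
(P5), $e_{ab}e_{bc}$ or $e_{bc}e_{cd}$ is defined, so $vb$ or $vc$ can be
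flipped. If $t=2$, the one diagonal at $v$ can be flipped, because
$e_{v-1,v}\,e_{v,v+1}=x_vx_{v+1}$ is defined. In either case the flip
lowers $t$, which is impossible.

Hence $t=1$. The triangle at $v$ has vertices $v-1,v,v+1$, and
$e_{v-1,v+1}=x_vx_{v+1}$. Cutting it off leaves the required diagram.
\end{proof}

\begin{stmt}{2.5. Lemma (1)}
A word represents $\iota(p)$ if and only if it has a diagram with
value~$p$.
\end{stmt}
\begin{proof}
The word $(p)$ has such a diagram. Having one is preserved by reductions,
by 2.4, and by inverse reductions, by attaching a triangle to a side. So
every word that represents $\iota(p)$ has one.

Conversely, let $(x_1,\dots,x_n)$ have a diagram with value $p$. If
$n=1$, then $x_1=p$. Otherwise the side $0n$ lies in a triangle, with
third vertex $i$ say. On the other two sides of this triangle lie
diagrams for $(x_1,\dots,x_i)$ and $(x_{i+1},\dots,x_n)$, with values
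$e_{0i}$ and $e_{in}$. By induction on $n$, the word represents
$\iota(e_{0i})\iota(e_{in})=\iota(p)$.
\end{proof}

\begin{stmt}{2.6. Corollary}
The map $\iota$ is injective. The product $xy$ is defined if and only if
$\iota(x)\iota(y)\in\iota(P)$.
\end{stmt}
\begin{proof}
These are the cases of words of length one and two.
\end{proof}

From now on we regard $P$ as a subset of $U(P)$ and multiply in $U(P)$.
By 2.6, ``$xy$ is defined'' simply means $xy\in P$.

\section{Lemma (2)}

\df{3.1. Definition}
For $g,h\in U(P)$, write $g\sim h$ if $g\inv h\in P$, and call $g$ and
$h$ \emph{adjacent}. This relation is reflexive and symmetric. A
\emph{path} of $n$ steps is a sequence $g_0\sim g_1\sim\dots\sim g_n$;
its \emph{inner} vertices are $g_1,\dots,g_{n-1}$. The \emph{height}
$|g|$ is the least number of steps in a path from $1$ to $g$. Adjacent
elements differ in height by at most one.

\begin{stmt}{3.2}
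\textup{(a)} If a path of at least two steps has adjacent ends, then some
inner vertex is adjacent to both ends.

\noindent\textup{(b)} If $c$ is adjacent to every vertex of a path
$u\sim g\sim h\sim k$, then $u\sim h$ or $g\sim k$.
\end{stmt}
\begin{proof}
(a) The word $(g_0\inv g_1,\dots,g_{n-1}\inv g_n)$ represents an element
of $P$, so it has a diagram. With $i$ as in the proof of 2.5, we have
$g_0\inv g_i=e_{0i}\in P$ and $g_i\inv g_n=e_{in}\in P$.

(b) This is (P5) for $(u\inv g,\ g\inv c,\ c\inv h,\ h\inv k)$.
\end{proof}

\begin{stmt}{3.3. Lemma (2)}
If $g\sim h\sim k$, with $|g|<|h|$ and $|k|\le|h|$, then $g\sim k$.
\end{stmt}
\begin{proof}
We use induction on $n=|h|$. Note that $|g|=n-1$, and that $|k|$ is $n-1$
or $n$. If $n=1$, then $g=1$ and $k\in P$, so $g\sim k$.

Let $n\ge2$. Step from $h$ to $g$, go down to $1$ by a shortest path, and
go up to $k$ by a shortest path. By 3.2(a), some inner vertex $c$ of the
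resulting path is adjacent to both $h$ and $k$. All inner vertices have
height less than $n$, so $|c|=n-1$.

\emph{Case} 1: $|k|=n-1$. Then $g$ is the only inner vertex of height
$n-1$, so $g=c\sim k$.

\emph{Case} 2: $|k|=n$. Case 1, applied to $g\sim h\sim c$, gives
$g\sim c$. Choose $u\sim c$ with $|u|=n-2$. The inductive hypothesis,
applied to $u\sim c\sim g$, gives $u\sim g$. Now $c$ is adjacent to every
vertex of the path $u\sim g\sim h\sim k$. The heights of $u$ and $h$
differ by two, so $u\not\sim h$, and 3.2(b) gives $g\sim k$.
\end{proof}

\section{The main theorem}

\begin{stmt}{4.1}
Let $(x_1,\dots,x_n)$ be a reduced word other than $(1)$. Put $v_0=1$ and
$v_i=x_1\cdots x_i$. Then $|v_i|=i$ for all $i$.
\end{stmt}
\begin{proof}
By (P1), $x_1\ne1$, so $|v_1|=1$. Since the word is reduced,
$v_{i-1}\not\sim v_{i+1}$ for $0<i<n$. So by 3.3, $|v_{i-1}|<|v_i|$
forces $|v_i|<|v_{i+1}|$.
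\end{proof}

\begin{stmt}{4.2. Theorem (Stallings)}
Let $P$ be a pregroup. Every element of $U(P)$ is represented by a
reduced word. Reduced words $X$, $Y$ represent the same element if and
only if $X\approx Y$.
\end{stmt}
\begin{proof}
A shortest word representing an element is reduced. If $X\approx Y$, then
the $a_i$ cancel in the product $y_1\cdots y_n$, so $X$ and $Y$ represent
the same element.

Conversely, let the reduced words $X$ and $Y$ represent $g$. If $g=1$,
both are $(1)$, by 4.1. Otherwise both have length $n=|g|$, again by 4.1,
and their partial products $v_i=x_1\cdots x_i$ and $w_i=y_1\cdots y_i$
have height $i$, where $v_0=w_0=1$.

Suppose that $v_i\sim w_i$, where $1\le i\le n$. We apply 3.3 three times:
\begin{align*}
  v_{i-1}\sim v_i\sim w_i     &\quad\text{gives}\quad v_{i-1}\sim w_i,\\
  w_{i-1}\sim w_i\sim v_i     &\quad\text{gives}\quad w_{i-1}\sim v_i,\\
  v_{i-1}\sim v_i\sim w_{i-1} &\quad\text{gives}\quad v_{i-1}\sim w_{i-1}.
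\end{align*}
Since $v_n=w_n$, downward induction shows that these relations hold for
every $i$. Put $a_i=v_i\inv w_i\in P$. Then $a_0=a_n=1$, and
\[
  x_ia_i=v_{i-1}\inv w_i\in P,\qquad
  a_{i-1}\inv x_i=w_{i-1}\inv v_i\in P,\qquad
  a_{i-1}\inv x_ia_i=w_{i-1}\inv w_i=y_i .
\]
By 2.6 all these products are defined in $P$. Hence $X\approx Y$.
\end{proof}

\begin{stmt}{4.3. Corollary}
The relation $\approx$ is an equivalence relation on reduced words, and
every interleaving of a reduced word is reduced.
\end{stmt}
\begin{proof}
The first assertion is immediate from 4.2. By 4.1, a reduced word is a
shortest representative of its element. An interleaving of it represents
the same element and has the same length, so it has no reduction.
\end{proof}

\section{Examples}

\df{5.1}
Let $A$ and $B$ be groups meeting in a common subgroup $C$. Stallings'
first example \cite{S1} is $P=A\cup B$, with the products of $A$ and of
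$B$ and no others. Here $U(P)=A*_CB$, and 2.6 says that the factors
embed. The letters of a reduced word of length at least two lie
alternately in $A\setminus C$ and $B\setminus C$. Since $x_ia_i$ and
$a_i\inv x_{i+1}$ must both be defined, the $a_i$ of an interleaving lie
in $C$. So 4.2 is the normal form theorem for amalgamated free products.

\df{5.2}
The second use of (P5), in 3.2(b), cannot be omitted. Let
$P=\{-2,-1,0,1,2\}$, with the sum defined when it lies in $P$. Axioms
(P1)--(P4) hold, and the universal group is $\mathbb Z$. Consider a word
of length at least two whose sum lies in $P$. It contains $0$, or has
consecutive letters of opposite signs, or is $(1,1)$ or $(-1,-1)$. So it
has a reduction, and by induction it has a diagram. Thus the conclusion
of Lemma (1) holds. But $(2,2,2)$ and $(2,1,2,1)$ are reduced words of
different lengths, and both represent $6$.

\end{document}
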